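\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\def\e{\varepsilon}
\def\Om{\Omega}
\def\om{\omega}
\def\p{\partial}
\def\vp{\varphi}
\def\hf{\mathfrak{h}}
\def\la{\langle}
\def\ra{\rangle}
\def\RR{\mathbb{R}}
\def\one{\mathbf{1}}
\def\le{\leqslant}
\def\ge{\geqslant}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\mes}{mes}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\allowdisplaybreaks

\begin{document}

\title{Compressible flows in non-periodically perforated domains:\\ validity and failure of Darcy's law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small
\begin{quote}
\noindent{\bf Abstract.} We study the evolutionary compressible Navier--Stokes equations with a fixed pressure law $p=\rho^\gamma$, $\gamma>2$, in a three-dimensional domain with cavities of size $\e^\alpha$ at mutual distances of order $\e$. The perforation need not be periodic. For an incompressible fluid, the entire range $1<\alpha<3$ leads to Darcy's law with the Stokes resistance of the cavities. We show that for a compressible fluid this range splits at $\alpha=\frac32$. If $1<\alpha<\frac32$, finite energy weak solutions converge, up to a subsequence, to a solution of the porous medium equation given by this law. If $\frac32\le\alpha<\min\{3,\gamma\}$, this is false: the limiting densities obey an energy inequality with an additional dissipation term. For $\alpha>\frac32$ this term excludes the expected limit for every bounded non-constant initial density with well-prepared data.

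\medskip
\noindent{\bf Keywords:} perforated domain, non-periodic perforation, compressible Navier--Stokes equations, Darcy's law, porous medium equation

\medskip
\noindent{\bf Mathematics Subject Classification:} 35B27, 76M50, 76N06, 76S05
\end{quote}
}

\section{Introduction}

The derivation of filtration laws from the equations of a viscous fluid is one of the oldest topics in homogenization. For incompressible fluids the picture is known since the works of Tartar \cite{Ta} and Allaire \cite{Al}. Let a three-dimensional domain contain cavities of size $\e^\alpha$ at distances $\e$. For $\alpha>3$ the cavities leave no trace in the limit, for $\alpha=3$ they produce the Brinkman friction, and for $1\le\alpha<3$ one gets Darcy's law. In the dilute case $1<\alpha<3$ the permeability is determined by the Stokes resistance of a single cavity.

For compressible fluids less is known. The case $\alpha=1$ was treated by Masmoudi \cite{Ma}, who obtained the porous medium equation. A quantitative version is given in \cite{HNO}, and a two-scale approach in \cite{GBNN}. The disappearance of very small cavities, $\alpha>3$, was proved under various restrictions in \cite{FL}, \cite{DFL}, \cite{LS}, \cite{OP}.

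The range $1<\alpha<3$ was considered by H\"ofer, Kowalczyk and Schwarzacher \cite{HKS}. They multiply the pressure by a sufficiently large negative power of $\e$. The density then tends to a constant and the limit is the incompressible Darcy law. Similar low Mach number results for $\alpha=3$ are in \cite{BO}, \cite{BLMO}. This leaves the following question, cf.\ Conjecture~1.1 in \cite{HKS}: \emph{if the pressure law is fixed and $1<\alpha<3$, does the flow converge to the compressible Darcy law with the Stokes resistance?} To our knowledge, the answer has not been known for any $\alpha$ in this range.

Our method comes from another direction, the operator estimates for elliptic problems in non-periodically perforated domains \cite{BK}, \cite{B1}, \cite{B2}. In \cite{B2} Borisov proves the disappearance of cavities with a Robin condition without using a periodicity cell. Near each cavity he separates a function from its mean value. He controls the function on the scale of the cavity by its Sobolev norm in a much larger ball, and then sums over these disjoint balls. This treats quantities concentrated near the cavities as small functionals on $W_2^1$.

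Here we apply this idea to the density and answer the above question: the answer is positive for $\alpha<\frac32$ and negative for $\alpha\ge\frac32$. The drag is created in a set of vanishing measure around the cavities, so the strong convergence of the density does not determine it. We test the momentum equation by a field whose divergence is a function of the density minus its local mean, multiplied by a large weight concentrated on this set. The local estimate from \cite{B2} makes this field small exactly for $\alpha<\frac32$. For larger $\alpha$ the Stokes flow would require a negative pressure behind the cavities, and we convert this observation into an energy inequality. We also use Tartar's restriction operator \cite{Ta} and Lions' density-dependent test functions \cite{Li}. The use of the continuity equation to remove the product of the Stokes pressure and the divergence of the velocity follows \cite{HKS}.

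\section{Problem and main results}

Let $\Om\subset\RR^3$ be a bounded domain with a $C^3$-boundary, $T>0$ and $\Om_T:=(0,T)\times\Om$. The parameter $\e$ runs over a sequence tending to $+0$. For each $\e$ we are given a number $\eta=\eta(\e)\in(0,1)$, finitely many points $M_k$ and compact sets $\om_k$. Their dependence on $\e$ is not indicated. We put
\begin{equation*}
a:=\e\eta,\qquad \om_k^\e:=M_k+a\om_k,\qquad \Om^\e:=\Om\setminus\bigcup_k\om_k^\e,\qquad \sigma^2:=\frac{\e^3}{a},\qquad \kappa:=\frac{\e^3}{a^2}.
\end{equation*}
The open ball of radius $r$ with center $M$ is denoted by $B_r(M)$. We fix viscosities $\mu>0$, $\nu\ge\mu/3$ and an exponent $\gamma>2$. The Stokes resistance of $\om_k$ is the symmetric positive definite matrix $R_k$ defined by
\begin{equation}\label{2.1}
R_k\xi\cdot\xi:=\min\big\{\mu\|\nabla w\|_{L_2(\RR^3)}^2:\ \Div w=0,\ \ w=0\text{ on }\om_k,\ \ w-\xi\in L_6(\RR^3)\big\},\qquad \xi\in\RR^3.
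\end{equation}
The perforation is subject to two assumptions.

\begin{enumerate}
\item[A1.] The balls $B^k:=B_\e(M_k)$ are disjoint and lie in $\Om$. Each $\om_k$ is obtained by a rotation about the origin from one of finitely many fixed sets. Each of these sets lies in $B_1(0)$ and is the closure of a domain with a connected $C^3$-boundary.

\item[A2.] There are a symmetric positive definite matrix function $R\in C^1(\overline\Om)$ and numbers $\ell=\ell(\e)\ge\e$ with $\ell/\sigma\to0$ such that
\begin{equation*}
\max_Q\,\sup_{x\in Q}\Big|\frac{\e^3}{\ell^3}\sum_{M_k\in Q}R_k-R(x)\Big|\to0,
\end{equation*}
where $Q$ ranges over the cubes $\ell(n+[0,1)^3)$, $n\in\mathbb{Z}^3$, contained in $\Om$.
\end{enumerate}

Given $f\in L_\infty(\Om_T;\RR^3)$, we study the problem
\begin{equation}\label{2.2}
\begin{gathered}
\p_t\rho_\e+\Div(\rho_\e u_\e)=0,\qquad p_\e:=\rho_\e^\gamma,
\\
\sigma^4\big(\p_t(\rho_\e u_\e)+\Div(\rho_\e u_\e\otimes u_\e)\big)+\nabla p_\e=\sigma^2(\mu\Delta u_\e+\nu\nabla\Div u_\e)+\rho_\e f
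\end{gathered}
\end{equation}
in $(0,T)\times\Om^\e$, with $u_\e=0$ on $\p\Om^\e$ and initial data $\rho_0^\e$, $u_0^\e$. The powers of $\sigma$ only reflect the choice of units. Indeed, $\rho_\e(\sigma^2t,x)$ and $\sigma^2u_\e(\sigma^2t,x)$ solve the usual Navier--Stokes system, in which the viscosities and the pressure law do not depend on $\e$. We denote
\begin{equation*}
\hf_G(u,v):=\int_G(\mu\nabla u:\nabla v+\nu\Div u\,\Div v),\qquad
E_\e:=\int_{\Om^\e}\Big(\frac{\sigma^4}{2}\rho_0^\e|u_0^\e|^2+\frac{(\rho_0^\e)^\gamma}{\gamma-1}\Big)dx.
\end{equation*}

A finite energy weak solution is a pair $0\le\rho_\e\in L_\infty(0,T;L_\gamma(\Om^\e))$, $u_\e\in L_2(0,T;\mathring W_2^1(\Om^\e))$ with the following properties. Extended by zero, it solves the continuity equation weakly in $[0,T)\times\RR^3$ with the initial value $\rho_0^\e$. It solves the momentum equation weakly in $[0,T)\times\Om^\e$. Finally, for almost all $\tau$,
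\begin{equation}\label{2.3}
\int_\Om\Big(\frac{\sigma^4}{2}\rho_\e|u_\e|^2+\frac{p_\e}{\gamma-1}\Big)(\tau)\,dx+\sigma^2\int_0^\tau\hf_\Om(u_\e,u_\e)\,dt\le E_\e+\int_{\Om_\tau}\rho_\e f\cdot u_\e.
\end{equation}
Such solutions exist for all data of finite energy \cite{Li}, \cite{FNP}, \cite{NS}. We take an arbitrary family of them and suppose that
\begin{gather}
\sup_\e E_\e<\infty,\qquad \rho_0^\e\rightharpoonup\rho_0\quad\text{weakly in}\quad L_\gamma(\Om),\label{2.4}
\\
\eta\to0,\qquad \sigma\to0,\qquad \vartheta:=\e^3a^{-3/\gamma}\to0.\label{2.5}
\end{gather}
The first two convergences in (\ref{2.5}) define the dilute Darcy regime. The third follows from the second if $\gamma\ge3$. The last two hold for every $\gamma>2$ if $\kappa$ is bounded.

The expected homogenized problem is
\begin{equation}\label{2.6}
\p_t\rho+\Div\big(\rho R^{-1}(\rho f-\nabla\rho^\gamma)\big)=0\quad\text{in}\quad\Om_T,\qquad \rho(0)=\rho_0,
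\end{equation}
with zero flux through $\p\Om$. Its weak solution is a function $0\le\rho\in L_\infty(0,T;L_\gamma(\Om))$ with $\rho^\gamma\in L_2(0,T;W_2^1(\Om))$ that satisfies the corresponding integral identity for all test functions in $C_0^\infty([0,T)\times\overline\Om)$.

We prove two theorems.

\begin{theorem}\label{th1}
Suppose that A1, A2, (\ref{2.4}), (\ref{2.5}) hold and $\kappa\to0$. Then, along a subsequence, $\rho_\e\to\rho$ in $L_r(\Om_T)$ for all $r<\gamma$ and $u_\e\rightharpoonup u$ in $L_2(\Om_T)$. The function $\rho$ is a weak solution of (\ref{2.6}), and
\begin{equation}\label{2.7}
Ru=\rho f-\nabla\rho^\gamma\qquad\text{a.e. on}\quad\{\rho>0\}.
\end{equation}
If $f=0$, the weak solution is unique and the whole sequence $\rho_\e$ converges.
\end{theorem}

\begin{theorem}\label{th2}
Suppose that A1, A2, (\ref{2.4}), (\ref{2.5}) hold, $f=0$, and
\begin{equation*}
\kappa\to\kappa_0\in(0,+\infty],\qquad E_\e\to E_0:=\frac1{\gamma-1}\int_\Om\rho_0^\gamma\,dx.
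\end{equation*}
Then $\rho_\e$ is precompact in $L_r(\Om_T)$, $r<\gamma$. For each limit point $\rho$, the function $p:=\rho^\gamma$ belongs to $L_2(0,T;W_2^1(\Om))$, and for almost all $\tau$
\begin{equation}\label{2.8}
\int_\Om\frac{p(\tau)}{\gamma-1}\,dx+\int_{\Om_\tau}R^{-1}\nabla p\cdot\nabla p+c_0\int_{\Om_\tau\cap\{|\nabla p|>C_0p/\kappa_0\}}|\nabla p|^2\le E_0.
\end{equation}
A limit point can be a bounded weak solution of (\ref{2.6}) only if
\begin{equation}\label{2.9}
\esssup_\Om\rho_0\le e^{C_1/\kappa_0}\essinf_\Om\rho_0.
\end{equation}
Here $1/\infty:=0$, and the positive constants $c_0$, $C_0$, $C_1$ do not depend on $\kappa_0$, the initial data and the solutions.
\end{theorem}

Some comments are in order. Assumption A2 fixes only the average resistance on a scale below $\sigma$, and the positions and orientations of the individual cavities remain free. Since $\e/\sigma=\eta^{1/2}\to0$, it holds for the $2\e$-periodic perforation by identical cavities, with $R=R_1/8$ and $\ell=(\e\sigma)^{1/2}$. Theorem~\ref{th1} needs neither well-prepared data nor any regularity of the limit, and vacuum is allowed.

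For $a=\e^\alpha$ conditions (\ref{2.5}) mean $1<\alpha<\min\{3,\gamma\}$, and $\kappa=\e^{3-2\alpha}$. Let $f=0$, $u_0^\e=0$, and let $\rho_0^\e$ be the restriction of a bounded function $\rho_0$. The usual construction by non-degenerate approximations gives a bounded weak solution of (\ref{2.6}), see \cite{AL}, \cite{Va}. It is the only one, since the uniqueness in Theorem~\ref{th1} concerns (\ref{2.6}) alone. For $\alpha<\frac32$ the densities converge to it. For $\alpha=\frac32$ they do not once the contrast of $\rho_0$ is large enough. For $\alpha>\frac32$ they do not unless $\rho_0$ is constant. Thus, \emph{for $\gamma\ge3$ and $1<\alpha<3$, the compressible Darcy law with the Stokes resistance holds for all data if and only if $\alpha<\frac32$.}

The threshold has a simple heuristic explanation. Each cavity carries a force of order $\e^3|\nabla p|$ on an area of order $a^2$. The pressure therefore varies around the cavity by $\kappa|\nabla p|$, and the fluid is locally incompressible only if this is small compared with $p$. We do not identify the law that replaces (\ref{2.7}) for $\alpha\ge\frac32$, and we do not treat $\gamma\le2$.

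\section{Darcy's law}

This section contains the proof of Theorem~\ref{th1}, preceded by several lemmata. Throughout it we assume A1, A2, (\ref{2.4}), (\ref{2.5}) and take $\e$ small. The condition $\kappa\to0$ is used only where this is said. Constants $C$, $c$ are positive and independent of $\e$ and $k$. The norm in $L_q(0,T;L_r(\Om))$ is denoted by $\|\cdot\|_{q,r}$, and
\begin{equation*}
\|v\|_\sigma^2:=\|v\|_{L_2(\Om)}^2+\sigma^2\|\nabla v\|_{L_2(\Om)}^2,\qquad S_N:=\bigcup_kB_{Na}(M_k).
\end{equation*}
There are at most $C\e^{-3}$ cavities, so $\mes S_N\le C\eta^3$ for fixed $N$.

In $B^k$ we use the variable $y=(x-M_k)/a$, which ranges over $D:=B_{1/\eta}(0)$. All auxiliary functions of $y$ are chosen for the finitely many reference shapes and then rotated. Their bounds are therefore uniform in $k$ and $\e$. We write $v^{(k)}(y):=v(M_k+ay)$, and $\la v\ra_k$ is the mean of $v$ over $B^k$. Then
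\begin{equation}\label{3.1}
\sigma^2\|\nabla v\|_{L_2(B^k)}^2=\e^3\|\nabla v^{(k)}\|_{L_2(D)}^2,\qquad a^2\eta^{-3}=\sigma^2,\qquad a\eta^{-3}=\kappa,\qquad \sigma^2\eta^{-3}=\kappa^2.
\end{equation}
The scale invariant Sobolev--Poincar\'e inequality reads
\begin{equation}\label{3.2}
\|v^{(k)}-\la v\ra_k\|_{L_6(D)}\le C\|\nabla v^{(k)}\|_{L_2(D)}.
\end{equation}
The first estimate below is the three-dimensional case of \cite[Lm.~3.2]{B2}, which goes back to \cite{B1}. We need it only for functions defined in the whole ball, where the proof is short.

\begin{lemma}\label{lm1}
For fixed $N\ge1$ and all $v\in W_2^1(B^k)$,
\begin{equation}\label{3.3}
\eta^{-3}\|v\|_{L_2(B_{Na}(M_k))}^2\le C\big(\sigma^2\|\nabla v\|_{L_2(B^k)}^2+\|v\|_{L_2(B^k)}^2\big).
\end{equation}
If $v=0$ on $\om_k^\e$, then $|\la v\ra_k|\le C\|\nabla v^{(k)}\|_{L_2(D)}$.
\end{lemma}

\begin{proof}
The left side of (\ref{3.3}) equals $\e^3\|v^{(k)}\|_{L_2(B_N(0))}^2$. By (\ref{3.2}) it is at most $C\e^3(\|\nabla v^{(k)}\|_{L_2(D)}^2+|\la v\ra_k|^2)$, which gives (\ref{3.3}). The second claim follows by restricting the norm on the left of (\ref{3.2}) to $\om_k$.
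\end{proof}

\begin{lemma}\label{lm2}
For all $v\in\mathring W_2^1(\Om^\e)$ we have $\|v\|_{L_2(\Om)}\le C\sigma\|\nabla v\|_{L_2(\Om)}$. For fixed $\vp\in C_0^\infty(\Om_T;\RR^3)$, uniformly in $t$ and $v$,
\begin{equation}\label{3.4}
\Big|\e^3\sum_kR_k\vp(t,M_k)\cdot\la v\ra_k-\int_\Om R\vp\cdot v\,dx\Big|\le o(1)\|v\|_\sigma.
\end{equation}
\end{lemma}

\begin{proof}
Let $Q$ be a cube from A2, $Q'$ the concentric cube with side $3\ell$, and $v_Q$ the mean of $v$ over $Q$. The Poincar\'e inequality gives
\begin{equation}\label{3.5}
\|v-v_Q\|_{L_2(Q)}^2+\e^3\sum_{M_k\in Q}|\la v\ra_k-v_Q|^2\le C\ell^2\|\nabla v\|_{L_2(Q')}^2.
\end{equation}
By A2, the cube $Q$ contains at least $c\ell^3\e^{-3}$ points $M_k$. Hence (\ref{3.5}), Lemma~\ref{lm1} and (\ref{3.1}) yield $\ell^3|v_Q|^2\le C\sigma^2\|\nabla v\|_{L_2(Q')}^2$, and then the same bound for $\|v\|_{L_2(Q)}^2$. The part of $\Om$ not covered by the cubes lies within the distance $2\ell$ from $\p\Om$, and the $L_2$-norm of $v$ there is at most $C\ell\|\nabla v\|_{L_2(\Om)}$. This proves the first claim.

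By (\ref{3.5}), replacing $\la v\ra_k$ and $v$ by $v_Q$ in (\ref{3.4}) produces an error at most $C\ell\|\nabla v\|_{L_2(\Om)}=o(1)\|v\|_\sigma$. After this replacement, (\ref{3.4}) follows from A2 and the uniform continuity of $\vp$.
\end{proof}

By Lemma~\ref{lm2} the last term in (\ref{2.3}) is at most $C\int_0^\tau\|\rho_\e\|_{L_2}\,\sigma\|\nabla u_\e\|_{L_2}\,dt$. Since $\gamma>2$, the Young, Gronwall and Sobolev inequalities give
\begin{equation}\label{3.6}
\|\rho_\e\|_{\infty,\gamma}+\|u_\e\|_{2,2}+\sigma\|\nabla u_\e\|_{2,2}+\sigma\|u_\e\|_{2,6}\le C.
\end{equation}
For families $\mathbf V=(V_k(t,y))_k$ and $\mathbf W=(W_k(t,y))_k$ we introduce the nonnegative symmetric form
\begin{equation*}
[\mathbf V,\mathbf W]:=\e^3\sum_k\int_0^T\hf_D(V_k,W_k)\,dt.
\end{equation*}
We put $U_k:=u_\e^{(k)}$ and $\mathbf U:=(U_k)_k$. Then $[\mathbf U,\mathbf U]\le\sigma^2\int_0^T\hf_\Om(u_\e,u_\e)\,dt\le C$.

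A vector field $v$ is called a test field in a domain $G$ if it has a compact support in $(0,T)\times G$ and the norms $\|\nabla v\|_{\infty,6}$, $\|\p_tv\|_{2,6}$, $\|\Div v\|_{\infty,\infty}$ are finite. By mollification, each test field in $\Om^\e$ can be used in the momentum equation:
\begin{equation}\label{3.7}
\begin{gathered}
\int_{\Om_T}(p_\e\Div v+\rho_\e f\cdot v)=\sigma^2\int_0^T\hf_\Om(u_\e,v)\,dt-I(v),
\\
I(v):=\sigma^4\int_{\Om_T}(\rho_\e u_\e\cdot\p_tv+\rho_\e u_\e\otimes u_\e:\nabla v).
\end{gathered}
\end{equation}

\begin{lemma}\label{lm3}
Let $v=\vp+\sum_kz_k\big(t,(x-M_k)/a\big)$, where $z_k(t,\cdot)$ are supported in $D$, and let $\gamma':=\gamma/(\gamma-1)$. Then
\begin{equation*}
|I(v)|\le C\Big(\sigma^3\|\p_tv\|_{2,6}+\sigma^2\|\nabla\vp\|_{\infty,6}+\vartheta\sup_{t,k}\|\nabla_yz_k\|_{L_{\gamma'}(D)\cap L_6(D)}\Big).
\end{equation*}
\end{lemma}

\begin{proof}
By (\ref{3.6}), $\|\rho_\e u_\e\|_{2,6/5}\le C\sigma^{-1}$ and $\|\rho_\e|u_\e|^2\|_{1,6/5}\le C\sigma^{-2}$. This accounts for the first two terms. Define $r\in(\gamma',6)$ by $\frac1r=\frac23-\frac1\gamma$. We split $U_k$ into $\la u_\e\ra_k$ and $U_k-\la u_\e\ra_k$ and use (\ref{3.2}) and Lemma~\ref{lm1}:
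\begin{equation*}
\int_D\rho_\e^{(k)}|U_k|^2|\nabla_yz_k|\,dy\le C\|\rho_\e^{(k)}\|_{L_\gamma(D)}\|\nabla U_k\|_{L_2(D)}^2\big(\|\nabla_yz_k\|_{L_{\gamma'}(D)}+\|\nabla_yz_k\|_{L_r(D)}\big).
\end{equation*}
These integrals enter $I(v)$ with the factor $\sigma^4a^2$. We have $\|\rho_\e^{(k)}\|_{L_\gamma(D)}\le Ca^{-3/\gamma}$ and $\sum_k\int_0^T\|\nabla U_k\|_{L_2(D)}^2dt\le C\e^{-3}$. It remains to note that $\sigma^4a^{2-3/\gamma}\e^{-3}=\vartheta$.
\end{proof}

We next define a restriction operator. We fix a small $s>0$ such that $G_k:=\{y:\,s<\dist(y,\om_k)<2s\}$ are connected Lipschitz domains in $B_1(0)$. Let $0\le\chi_k\le1$ be smooth, equal to one for $\dist(y,\om_k)\le s$ and to zero for $\dist(y,\om_k)\ge2s$. Let $\mathcal B_k$ be the Bogovskii operator in $G_k$, see \cite[Sect.~III.3]{Ga}. It is bounded from $L_r(G_k)$ to $\mathring W_r^1(G_k)$, $1<r<\infty$, and $\Div\mathcal B_kg$ equals $g$ minus its mean over $G_k$. We put
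\begin{equation*}
\mathcal Z_k\Phi:=-\chi_k\Phi+\mathcal B_k(\nabla\chi_k\cdot\Phi),\qquad \mathcal T\vp:=\vp+\sum_k(\mathcal Z_k\vp^{(k)})\Big(\frac{x-M_k}a\Big).
\end{equation*}
The operators $\mathcal Z_k$ are bounded in $L_r(B_1(0))$ and in $W_r^1(B_1(0))$, and
\begin{equation*}
\Div\mathcal Z_k\Phi=-\chi_k\Div\Phi+\frac{\one_{G_k}}{\mes G_k}\int\chi_k\Div\Phi\,dy.
\end{equation*}
Therefore $\mathcal T$ maps test fields in $\Om$ to test fields in $\Om^\e$, and
\begin{equation}\label{3.8}
\int_\Om p_\e\Div\mathcal T\vp\,dx=\int_\Om P_\e\Div\vp\,dx.
\end{equation}
Here $P_\e:=p_\e$ outside the balls $B^k$, while
\begin{equation*}
P_\e^{(k)}:=(1-\chi_k)p_\e^{(k)}+\frac{\chi_k}{\mes G_k}\int_{G_k}p_\e^{(k)}\,dy.
\end{equation*}
Clearly, $P_\e\ge0$ and $\|P_\e\|_{\infty,1}\le C$.

Estimate (\ref{3.3}) gives $\|\mathcal T\vp\|_\sigma\le C\|\vp\|_\sigma$. Moreover,
\begin{equation*}
\|\nabla_y\mathcal Z_k\vp^{(k)}\|_{L_6(D)}\le C\big(\|\vp\|_{L_\infty(\Om)}+a^{1/2}\|\nabla\vp\|_{L_6(\Om)}\big),\qquad \vartheta a^{1/2}\le\sigma^2.
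\end{equation*}
Hence (\ref{3.6}), (\ref{3.7}), (\ref{3.8}) and Lemma~\ref{lm3} imply, for each test field $\vp$ in $\Om$,
\begin{equation}\label{3.9}
\Big|\int_{\Om_T}P_\e\Div\vp\Big|\le C\big(\|\vp\|_{2,2}+\sigma\|\nabla\vp\|_{2,2}+\sigma^2\|\nabla\vp\|_{\infty,6}+\sigma^3\|\p_t\vp\|_{2,6}+\vartheta\|\vp\|_{\infty,\infty}\big).
\end{equation}

We shall use weights $m\le\overline m$ on $\Om$ of two kinds.
\begin{enumerate}
\item[(I)] $m=\overline m=1$, with no condition on $\kappa$. Here we put $N:=1$.
\item[(II)] $\kappa\to0$, and
\begin{equation*}
m:=1+\eta^{-3}\sum_k\phi_k\Big(\frac{x-M_k}a\Big),\qquad \overline m:=1+\eta^{-3}\one_{S_N}.
\end{equation*}
Here $\phi_k\in C_0^\infty(B_N(0)\setminus\om_k)$ are fixed, $0\le\phi_k\le1$, and $s$ is so small that $\phi_k\chi_k=0$.
\end{enumerate}
Let $\Lambda:=\max\overline m$. In both cases
\begin{equation}\label{3.10}
\sigma^2\Lambda\to0,\qquad \|\overline m\|_{L_1(\Om)}\le C,\qquad \|\overline m\|_{L_2(\Om)}^2\le C\Lambda,\qquad \sup_x\int_\Om\frac{\overline m(x')\,dx'}{|x-x'|^2}\le C.
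\end{equation}
The first three relations follow from (\ref{3.1}) and $\mes S_N\le C\eta^3$. Consider the last one in case (II). There are boundedly many $k$ with $|x-M_k|\le2\e$, and each of the corresponding balls $B_{Na}(M_k)$ contributes at most $Ca\eta^{-3}=C\kappa$. Every other ball contributes at most $C\int_{B^k}|x-x'|^{-2}dx'$.

\begin{lemma}\label{lm4}
Let $K\subset\Om$ be compact and $\psi_0\in C_0^\infty(0,T)$. In case (I) or (II), let functions $h_\e$, $F_\e$, $g_\e$ vanish for $x\notin K$ and satisfy
\begin{equation*}
|h_\e|\le\overline m,\qquad \p_th_\e=\Div F_\e+g_\e,\qquad \|F_\e\|_{2,6}+\|g_\e\|_{2,2}=O(\Lambda/\sigma).
\end{equation*}
Let $V_\e:=\nabla\Delta^{-1}h_\e$ be the gradient of the Newtonian potential. Then
\begin{equation*}
\limsup_{\e\to0}\Big|\int_{\Om_T}\psi_0P_\e h_\e\Big|\le C\limsup_{\e\to0}\|V_\e\|_{L_2((0,T)\times\RR^3)},
\end{equation*}
where $C$ does not depend on the family $h_\e$.
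\end{lemma}

\begin{proof}
We take $\zeta_0\in C_0^\infty(\Om)$ equal to one near $K$ and apply (\ref{3.9}) to $\vp=\psi_0\zeta_0V_\e$. By (\ref{3.10}) and the Calder\'on--Zygmund and Sobolev inequalities,
\begin{equation*}
\|V_\e\|_{\infty,\infty}\le C,\quad \|\nabla V_\e\|_{2,2}\le C\Lambda^{1/2},\quad \|\nabla V_\e\|_{\infty,6}\le C\Lambda,\quad \|\p_tV_\e\|_{2,6}=O(\Lambda/\sigma).
\end{equation*}
Since $\sigma^2\Lambda\to0$, all terms on the right of (\ref{3.9}) except the first tend to zero. Finally, $\Div\vp=\psi_0(h_\e+\nabla\zeta_0\cdot V_\e)$. The field $V_\e$ is harmonic outside $K$, so $|\nabla\zeta_0\cdot V_\e|\le C\|V_\e(t)\|_{L_2(\RR^3)}$. Together with $\|P_\e\|_{\infty,1}\le C$, this completes the proof.
\end{proof}

Since $\rho_\e\in L_2(\Om_T)$, the DiPerna--Lions theorem \cite{DL}, \cite[Lm.~6.9]{NS} gives
\begin{equation}\label{3.11}
\p_tB(\rho_\e)+\Div\big(B(\rho_\e)u_\e\big)+\big(\rho_\e B'(\rho_\e)-B(\rho_\e)\big)\Div u_\e=0\quad\text{in}\quad(0,T)\times\RR^3
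\end{equation}
for each $B\in C^1[0,\infty)$ with bounded $B(r)$ and $rB'(r)$. Hence, for fixed $\psi\in C_0^\infty(\Om)$,
\begin{equation}\label{3.12}
\p_t\big(\psi mB(\rho_\e)\big)=-\Div\big(\psi mB(\rho_\e)u_\e\big)+g,\qquad |g|\le C\overline m\,e_\e,\qquad \|e_\e\|_{2,2}\le\frac C\sigma.
\end{equation}
Here $e_\e:=|\nabla u_\e|+|u_\e|+a^{-1}|u_\e|\one_{S_N}$, and its bound follows from (\ref{3.1}), (\ref{3.3}), (\ref{3.6}). We denote
\begin{equation*}
b(r):=\frac{r^\gamma}{1+r^\gamma},\qquad b_\e:=b(\rho_\e).
\end{equation*}
The second part of the next lemma is the main step. It says that, for $\kappa\to0$, the density at distances of order $a$ from the cavities has the same limit as in the bulk.

\begin{lemma}\label{lm5}
Along a subsequence, $\rho_\e\to\rho$ in $L_r(\Om_T)$ for all $r<\gamma$, and $P_\e\to p:=\rho^\gamma$ in $L_{1,loc}(\Om_T)$. In case (II), for each compact $\mathcal K\subset\Om_T$ and each smooth $\beta:\overline{\Om_T}\to[0,1]$,
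\begin{equation}\label{3.13}
\limsup_{\e\to0}\int_{\mathcal K}m|b_\e-\beta|^2\le C\|b(\rho)-\beta\|_{2,2}^2,
\end{equation}
where $C$ is independent of $\beta$.
\end{lemma}

\begin{proof}
We first apply Lemma~\ref{lm4} in case (I), with $\psi_0\ge0$ and $0\le\psi\le1$, to the functions $h_\e=\psi\one_{S_1}$ and $h_\e=\psi\rho_\e/(n+\rho_\e)$. The first is independent of $t$, and the second is covered by (\ref{3.12}). Since $\|V_\e\|_{L_2(\RR^3)}\le C\|h_\e\|_{L_{6/5}(\Om)}$, we get for each compact $\mathcal K\subset\Om_T$
\begin{equation}\label{3.14}
\int_{\mathcal K}P_\e\one_{S_1}\to0,\qquad \limsup_{\e\to0}\int_{\mathcal K}P_\e\one_{\{\rho_\e>n\}}\le\frac Cn.
\end{equation}

Now let $m$ be either of the two weights. We fix $0\le\psi_0\in C_0^\infty(0,T)$, a compact set $K_0\subset\Om$ and its compact neighbourhood $K\subset\Om$. For small $\delta>0$ we take finitely many non-zero functions $0\le\psi_i\in C_0^\infty(B_\delta(x_i))$, $i\ge1$, such that $\sum_i\psi_i\le1$ with equality on $K_0$. We choose them so that the balls $B_{2\delta}(x_i)$ lie in $K$ and their overlap is bounded independently of $\delta$. We put
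\begin{equation*}
c_i(t):=\frac{\int\psi_imb_\e\,dx}{\int\psi_im\,dx},\qquad h_\e:=\sum_i\psi_im(b_\e-c_i).
\end{equation*}
By (\ref{3.12}), $\|c_i'\|_{L_2(0,T)}\le C_\delta\|\overline m\|_{L_2(\Om)}/\sigma$, so $\|\psi_imc_i'\|_{2,2}\le C_\delta\Lambda/\sigma$. Thus, for fixed $\delta$, the family $h_\e$ satisfies the hypotheses of Lemma~\ref{lm4}.

Each term of $h_\e$ has zero integral in $x$. Let $v\in C_0^\infty(\RR^3)$, and let $v_i$ be its mean over $B_{2\delta}(x_i)$. We apply (\ref{3.3}) to $v-v_i$ in the balls $B^k$ meeting $B_\delta(x_i)$, and then use the Poincar\'e inequality in $B_{2\delta}(x_i)$:
\begin{equation*}
\Big|\int h_\e v\,dx\Big|\le\sum_i\int\psi_im|v-v_i|\,dx\le C\Big(\sum_i\int_{B_\delta(x_i)}m|v-v_i|^2dx\Big)^{\frac12}\le C(\sigma+\delta)\|\nabla v\|_{L_2(\RR^3)}.
\end{equation*}
By duality, $\|V_\e(t)\|_{L_2(\RR^3)}\le C(\sigma+\delta)$ with $C$ independent of $\delta$.

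We estimate $\int P_\e h_\e\,dx$ from below. Let $\pi_i:=c_i/(1-c_i)$. By the Cauchy--Schwarz inequality,
\begin{equation*}
(1-c_i)\int\psi_im\,dx\ge\int\frac{\psi_i\,dx}{1+p_\e}\ge\frac{(\int\psi_i\,dx)^2}{\int\psi_i(1+p_\e)\,dx},
\end{equation*}
so $\pi_i\le C_\delta$. The function $z\mapsto z/(1+z)$ is increasing and $1$-Lipschitz on $[0,\infty)$, and hence $(p_\e-\pi_i)(b_\e-c_i)\ge|b_\e-c_i|^2$. The set where $P_\e\ne p_\e$ lies in $S_1$, and $m=1$ on it. Therefore
\begin{equation*}
\int P_\e h_\e\,dx=\sum_i\int\psi_im(P_\e-\pi_i)(b_\e-c_i)\,dx\ge\sum_i\int\psi_im|b_\e-c_i|^2dx-\int_{K\cap S_1}(P_\e+C_\delta)\,dx.
\end{equation*}
Lemma~\ref{lm4} and (\ref{3.14}) now yield
\begin{equation}\label{3.15}
\limsup_{\e\to0}\sum_i\int_{\Om_T}\psi_0\psi_im|b_\e-c_i|^2\le C\delta.
\end{equation}

Consider case (I). Since $b$ is continuous and strictly increasing, for each $\lambda>0$ there is $C_\lambda$ such that
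\begin{equation*}
|r_1-r_2|\le\lambda(1+r_1^\gamma+r_2^\gamma)+C_\lambda|b(r_1)-b(r_2)|^2,\qquad r_1,r_2\ge0.
\end{equation*}
Let $\rho_{\e,i}(t)$ be the mean of $\rho_\e$ with the weight $\psi_i$. We put $r_1=\rho_\e(t,x)$, $r_2=\rho_\e(t,x')$, integrate with the weight $\psi_i(x)\psi_i(x')/\int\psi_i$ and use (\ref{3.15}). This gives
\begin{equation*}
\limsup_{\e\to0}\int_0^T\int_{K_0}\psi_0\Big|\rho_\e-\sum_i\psi_i\rho_{\e,i}\Big|\,dx\,dt\le C(\lambda+C_\lambda\delta).
\end{equation*}
By the continuity equation and the bound $\|\rho_\e u_\e\|_{2,1}\le C$, the functions $\rho_{\e,i}$ are bounded in $W_2^1(0,T)$ for fixed $\delta$. Choosing first $\lambda$ and then $\delta$, we see that $\rho_\e$ is precompact in $L_{1,loc}(\Om_T)$. By (\ref{3.6}) it is precompact in $L_r(\Om_T)$, $r<\gamma$. The convergence of $P_\e$ then follows from (\ref{3.14}).

Consider case (II). We have $\int_{B^k}m\,dx\le C\mes B^k$, and the functions $\psi_i|c_i-\beta|^2$ are Lipschitz in $x$ uniformly in $\e$ and $t$. Hence
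\begin{equation*}
\int\psi_im|c_i-\beta|^2dx\le C\int\psi_i|c_i-\beta|^2dx+o(1)\le C\int\psi_i\big(m|b_\e-c_i|^2+|b_\e-\beta|^2\big)dx+o(1).
\end{equation*}
We choose $\psi_0$ and $K_0$ so that $\psi_0\sum_i\psi_i=1$ on $\mathcal K$. By (\ref{3.15}) and the convergence $b_\e\to b(\rho)$ in $L_2(\Om_T)$, the left side of (\ref{3.13}) is at most $C\delta+C\|b(\rho)-\beta\|_{2,2}^2$. It remains to let $\delta\to0$.
\end{proof}

We pass to the subsequence from Lemma~\ref{lm5} and suppose also that $u_\e\rightharpoonup u$ in $L_2(\Om_T)$.

We need some standard facts on the exterior Stokes problem, see \cite[Ch.~II, III, V]{Ga}. Let $\mathcal H_k$ be the space of fields $V\in L_6(\RR^3)$ vanishing on $\om_k$, with the finite norm $\|\nabla V\|_{L_2(\RR^3)}$. Its solenoidal elements are limits of solenoidal fields from $C_0^\infty(\RR^3\setminus\om_k)$. The minimizer in (\ref{2.1}) is $w_k\xi$, where $w_k$ is a matrix function. It solves the Stokes equations with the pressure $q_k\cdot\xi$, where $q_k\in L_2(\RR^3\setminus\om_k;\RR^3)$ is harmonic; we extend $q_k$ by zero to $\om_k$. If $V-w_k\xi'\in\mathcal H_k$ for some $\xi'\in\RR^3$, then testing the Stokes equations by this difference gives
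\begin{equation}\label{3.16}
\hf_{\RR^3}(w_k\xi,V)=R_k\xi\cdot\xi'+\int_{\RR^3}(q_k\cdot\xi)\Div V\,dy.
\end{equation}

\begin{lemma}\label{lm6}
Let $\vp\in C_0^\infty(\Om_T;\RR^3)$, $\xi_k(t):=\vp(t,M_k)$ and $\mathbf w:=(w_k\xi_k)_k$. Then
\begin{equation*}
[\mathbf U,\mathbf w]\to\int_{\Om_T}(p\Div\vp+\rho f\cdot\vp),\qquad [\mathbf w,\mathbf w]\to\int_{\Om_T}R\vp\cdot\vp.
\end{equation*}
Moreover, $p\in L_2(0,T;W_2^1(\Om))$.
\end{lemma}

\begin{proof}
The second limit follows from (\ref{2.1}), A2 and $\eta\to0$. For a constant vector $\xi$, the field $w_k\xi-\xi-\mathcal Z_k\xi$ is a solenoidal element of $\mathcal H_k$. Given $\lambda>0$, we can therefore find matrices $Z_k\in C_0^\infty(\RR^3\setminus\om_k)$ with solenoidal columns such that
\begin{equation*}
\|\nabla(w_k\xi-\mathcal Z_k\xi-Z_k\xi)\|_{L_2(\RR^3)}\le\lambda|\xi|.
\end{equation*}
We use (\ref{3.7}) with $v:=\mathcal T\vp+\sum_kZ_k((x-M_k)/a)\xi_k$. We have $v\to\vp$ in $L_2(\Om_T)$, so by (\ref{3.8}) and Lemma~\ref{lm5} the left side tends to $\int_{\Om_T}(p\Div\vp+\rho f\cdot\vp)$. By Lemma~\ref{lm3}, $I(v)\to0$. Since $\sigma^2\int_0^T\hf_\Om(u_\e,\vp)\,dt=O(\sigma)$ and $\|\nabla\mathcal Z_k(\vp^{(k)}-\xi_k)\|_{L_2(D)}\le Ca$, we get
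\begin{equation*}
\Big|\sigma^2\int_0^T\hf_\Om(u_\e,v)\,dt-[\mathbf U,\mathbf w]\Big|\le C\lambda+o(1)
\end{equation*}
with $C$ independent of $\lambda$. This proves the first limit. The two limits and the bound $[\mathbf U,\mathbf U]\le C$ give $|\int_{\Om_T}p\Div\vp|\le C\|\vp\|_{2,2}$. Hence $\nabla p\in L_2(\Om_T)$. Together with $p\in L_\infty(0,T;L_1(\Om))$, this proves the last claim.
\end{proof}

We can now prove Theorem~\ref{th1}, so let $\kappa\to0$. We fix a radial function $\zeta\in C_0^\infty(B_1(0))$ equal to one in $B_{1/2}(0)$ and apply (\ref{3.16}) with
\begin{equation*}
\xi=\xi_k,\qquad \xi'=\la u_\e\ra_k,\qquad V=\xi'+\zeta(\eta y)(U_k-\xi').
\end{equation*}
This field coincides with $U_k$ for $|y|<1/(2\eta)$, and $\|\nabla V\|_{L_2(\RR^3)}\le C\|\nabla U_k\|_{L_2(D)}$ by the Poincar\'e inequality. The $L_2$-norms of $\nabla w_k$ and $q_k$ over $|y|>1/(2\eta)$ tend to zero. We sum over $k$, integrate in $t$ and use (\ref{3.4}) and Lemma~\ref{lm6}. With $j:=\rho f-\nabla p-Ru\in L_2(\Om_T)$, we obtain for all $\vp\in C_0^\infty(\Om_T;\RR^3)$
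\begin{equation}\label{3.17}
\int_{\Om_T}j\cdot\vp=\lim_{\e\to0}\e^3\sum_k\int_0^T\int_D\big(q_k\cdot\vp(t,M_k)\big)\Div U_k\,dy\,dt.
\end{equation}
We have to show that $j=0$ on $\{\rho>0\}$.

We fix $\vp$ and $\lambda>0$ and choose $\tilde q_k\in C_0^\infty(\RR^3\setminus\om_k;\RR^3)$ with $\|q_k-\tilde q_k\|_{L_2(\RR^3)}\le\lambda$. We take the weight (II) with $\phi_k=1$ on $\supp\tilde q_k$ and put
\begin{equation*}
\Theta(t,x):=\eta^{-3}\sum_k\tilde q_k\Big(\frac{x-M_k}a\Big)\cdot\vp(t,M_k),\qquad \Gamma(z):=\gamma z(1-z).
\end{equation*}
Note that $rb'(r)=\Gamma(b(r))$. Let $\beta$ be as in Lemma~\ref{lm5}, and let $\hat\beta:=\beta(t,M_k)$ in $B^k$. Identity (\ref{3.17}) for the field $\Gamma(\beta)\vp$ gives
\begin{equation}\label{3.18}
\Big|\int_{\Om_T}\Gamma(\beta)j\cdot\vp\Big|\le C\lambda+\limsup_{\e\to0}\Big|a\int_{\Om_T}\Gamma(\hat\beta)\Theta\Div u_\e\Big|,
\end{equation}
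with $C$ independent of $\lambda$ and $\beta$. We test (\ref{3.11}) with $B=b$ by $\Theta$. The integral of $\Div(\Theta u_\e)$ over each ball $B^k$ vanishes, so
\begin{equation*}
a\int_{\Om_T}\Gamma(\hat\beta)\Theta\Div u_\e=a\int_{\Om_T}\Big(b_\e\p_t\Theta+(b_\e-\hat\beta)\Div(\Theta u_\e)+\big(\Gamma(\hat\beta)-\Gamma(b_\e)\big)\Theta\Div u_\e\Big).
\end{equation*}
The first term is $O(a)$, because $\|\p_t\Theta\|_{1,1}\le C_\lambda$. The supports of $\Theta$ lie in a fixed compact set $\mathcal K\subset\Om_T$, and $m\ge\eta^{-3}$ on them. By (\ref{3.1}), the other two terms are at most
\begin{equation*}
C_\lambda\eta^{-3}\int_{\supp\Theta}|b_\e-\hat\beta|\big(|u_\e|+a|\nabla u_\e|\big)
\le C_\lambda\Big(\int_{\mathcal K}m|b_\e-\hat\beta|^2\one_{S_N}\Big)^{\frac12}\big(\eta^{-\frac32}\|u_\e\one_{S_N}\|_{2,2}+\sigma\|\nabla u_\e\|_{2,2}\big).
\end{equation*}
The last factor is bounded by (\ref{3.3}) and (\ref{3.6}), and $\hat\beta-\beta\to0$ uniformly. By (\ref{3.13}), the right side of (\ref{3.18}) is therefore at most $C\lambda+C_\lambda\|b(\rho)-\beta\|_{2,2}$. We let $\beta\to b(\rho)$ in $L_2(\Om_T)$ and then $\lambda\to0$. This gives $\Gamma(b(\rho))j=0$, which is (\ref{2.7}).

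Since $\gamma>2$, we have $\rho_\e\to\rho$ in $L_2(\Om_T)$, and hence $\rho_\e u_\e\rightharpoonup\rho u=\rho R^{-1}(\rho f-\nabla p)$ in $L_1(\Om_T)$. Passing to the limit in the continuity equation in $[0,T)\times\RR^3$, we conclude that $\rho$ is a weak solution of (\ref{2.6}).

The uniqueness for $f=0$ follows by the classical duality argument, see \cite{Va}. Let $\rho_1$, $\rho_2$ be weak solutions, and put
\begin{equation*}
z:=\rho_1-\rho_2,\qquad \Phi:=\frac\gamma{\gamma+1}\big(\rho_1^{\gamma+1}-\rho_2^{\gamma+1}\big),
\end{equation*}
both extended by zero for $t<0$. The function $z$ has zero mean in $x$. Since $\rho_i\in L_{2\gamma}(\Om_T)$, we have $z\in L_{\gamma+2}(\Om_T)$ and $\Phi\in L_{(\gamma+2)/(\gamma+1)}(\Om_T)$. Let $\mathcal Ng$ be the zero mean solution of the Neumann problem for $-\Div R^{-1}\nabla$, with the right side equal to $g$ minus its mean. For smooth $g$ it belongs to $C^1(\overline\Om)$ and can be used as a test function in (\ref{2.6}). Hence $-\p_t\mathcal Nz$ equals $\Phi$ minus its mean. Mollifying in $t$, pairing with $z$ and removing the mollification, we find for almost all $\tau$
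\begin{equation*}
\int_\Om z(\tau)\,\mathcal Nz(\tau)\,dx=-2\int_{\Om_\tau}z\Phi\le0.
\end{equation*}
The operator $\mathcal N$ is positive on functions with zero mean, so $z=0$. Theorem~\ref{th1} is proved.

\section{Sharpness of the condition on the sizes}

Here we establish Theorem~\ref{th2}. The first part of Lemma~\ref{lm5} and Lemma~\ref{lm6} did not use the condition $\kappa\to0$. They give the precompactness of $\rho_\e$ and the stated regularity of $p$, and we pass to a convergent subsequence. To prove (\ref{2.8}), we perturb the Stokes fields by fields whose divergence is nonnegative near the cavities. The pressure acts on such fields with a definite sign.

We begin with two properties of the functions $q_k\cdot\xi$. Their means over the spheres $|y|=r\ge1$ have the form $c'+c''/r$, and they vanish because $q_k\in L_2$. Next, for $\xi\ne0$ the function $q_k\cdot\xi$ cannot vanish on an open subset of $\RR^3\setminus\om_k$. Otherwise it would vanish identically by analyticity, and $w_k\xi$ would be harmonic. Then $w_k\xi=(1-X)\xi$, where $X$ is the capacitary potential of $\om_k$, and $\Div w_k\xi=0$ would give $\xi\cdot\nabla X=0$. This is impossible, since $X$ is positive and tends to zero at infinity.

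We fix a non-zero radial function $0\le\phi\in C_0^\infty(\{1<|y|<2\})$. There are only finitely many shapes, so we can choose $c,A>0$ such that
\begin{equation}\label{4.1}
\int\phi\,(q_k\cdot\xi)^2dy\ge c|\xi|^2,\qquad |q_k\cdot\xi|\le A|\xi|\quad\text{on}\quad\supp\phi.
\end{equation}
Since $\int\phi\,q_k\,dy=0$, there are matrices $Y_k\in C_0^\infty(\{1<|y|<2\})$ with $\Div Y_k\xi=\phi\,q_k\cdot\xi$, see \cite[Sect.~III.3]{Ga}. The radial field
\begin{equation*}
Y(y):=\frac y{|y|^3}\int_0^{|y|}\phi(r)r^2dr
\end{equation*}
vanishes in $B_1(0)$ and satisfies $\Div Y=\phi$.

Let $\tau$ be such that (\ref{2.3}) holds for all $\e$ and $\rho_\e(\tau)\to\rho(\tau)$ a.e. After passing to a subsequence, almost every $\tau$ has these properties. We take $\vp\in C_0^\infty(\Om_\tau;\RR^3)$ and $0\le\psi\in C_0^\infty(\Om_\tau)$, define $\xi_k$ and $\mathbf w$ as in Lemma~\ref{lm6}, and put
\begin{equation*}
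\theta_k:=\psi(t,M_k),\qquad z_k(t,y):=\theta_k\big(A|\xi_k|\zeta(\eta y)Y(y)-Y_k(y)\xi_k\big),\qquad \mathbf z:=(z_k)_k.
\end{equation*}
Then $|\nabla_yz_k|\le C\theta_k|\xi_k|(1+|y|)^{-3}$ and
\begin{equation}\label{4.2}
\Div_yz_k=\theta_k\phi\,\big(A|\xi_k|-q_k\cdot\xi_k\big)+A\theta_k|\xi_k|\,\eta(\nabla\zeta)(\eta y)\cdot Y(y).
\end{equation}
The first term is nonnegative by (\ref{4.1}). The second is radial, is supported in $1/(2\eta)\le|y|\le1/\eta$, and is bounded by $C\theta_k|\xi_k|\eta^3$.

The field $v:=\sum_kz_k(t,(x-M_k)/a)$ is a test field in $\Om^\e$, and $I(v)\to0$ by Lemma~\ref{lm3}. We have $\eta^3/a=1/\kappa$, and $p_\e=P_\e$ on the support of the second term in (\ref{4.2}). Since $p_\e\ge0$, identity (\ref{3.7}) gives
\begin{equation*}
[\mathbf U,\mathbf z]=\int_{\Om_T}p_\e\Div v+o(1)\ge-\frac C\kappa\sum_k\int_0^T\theta_k|\xi_k|\int_{B^k}P_\e\,dx\,dt+o(1).
\end{equation*}
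By Lemma~\ref{lm5} it follows that
\begin{equation}\label{4.3}
\liminf_{\e\to0}\,[\mathbf U,\mathbf z]\ge-\frac C{\kappa_0}\int_{\Om_\tau}\psi|\vp|p.
\end{equation}

We next use (\ref{3.16}) with $V=z_k$ and $\xi'=0$. The radial terms in (\ref{4.2}) are orthogonal to $q_k$, so
\begin{equation*}
\hf_D(w_k\xi_k,z_k)=-\theta_k\int\phi\,(q_k\cdot\xi_k)^2dy\le-c\theta_k|\xi_k|^2.
\end{equation*}
Each cube in A2 contains between $c\ell^3\e^{-3}$ and $C\ell^3\e^{-3}$ points $M_k$. Therefore
\begin{equation}\label{4.4}
\limsup_{\e\to0}\,[\mathbf w,\mathbf z]\le-c\int_{\Om_\tau}\psi|\vp|^2,\qquad \limsup_{\e\to0}\,[\mathbf z,\mathbf z]\le C\int_{\Om_\tau}\psi^2|\vp|^2.
\end{equation}
The constants in (\ref{4.3}) and (\ref{4.4}) do not depend on $\vp$, $\psi$, $\kappa_0$ and the solutions.

The family $\mathbf W:=\mathbf w+\mathbf z$ vanishes for $t>\tau$, and so
\begin{equation*}
\sigma^2\int_0^\tau\hf_\Om(u_\e,u_\e)\,dt\ge2[\mathbf U,\mathbf W]-[\mathbf W,\mathbf W].
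\end{equation*}
We combine this with (\ref{2.3}), Fatou's lemma, Lemma~\ref{lm6}, (\ref{4.3}) and (\ref{4.4}):
\begin{equation*}
E_0-\int_\Om\frac{p(\tau)}{\gamma-1}\,dx\ge\int_{\Om_\tau}\big(-2\nabla p\cdot\vp-R\vp\cdot\vp\big)+\int_{\Om_\tau}\psi\Big((2c-C\psi)|\vp|^2-\frac C{\kappa_0}|\vp|p\Big).
\end{equation*}
Since $p\in L_2(\Om_T)$, this inequality extends by approximation to all $\vp\in L_2(\Om_\tau;\RR^3)$ and all bounded measurable $\psi\ge0$. We choose $\vp=-R^{-1}\nabla p$, and we take $\psi=c/C$ on the set $\{|\nabla p|>C_0p/\kappa_0\}$ and $\psi=0$ elsewhere. For $C_0$ large enough, the last bracket is at least $\frac c2|\vp|^2$ on this set. This proves (\ref{2.8}).

It remains to prove (\ref{2.9}). Let $\rho$ be a bounded weak solution of (\ref{2.6}) with $f=0$. Then its flux belongs to $L_2(\Om_T)$, and $\rho$ is weakly continuous in $t$ with $\rho(0)=\rho_0$. We follow the argument of \cite{AL}. Let $H(r):=r^\gamma/(\gamma-1)$, and define convex functions $H_n$ by $H_n(0)=0$ and $H_n'(r)=H'(\max\{r,1/n\})$. Then $H_n'(\rho)\in L_2(0,T;W_2^1(\Om))$, and its gradient is $\rho^{-1}\nabla p\,\one_{\{\rho>1/n\}}$. By convexity and (\ref{2.6}),
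\begin{equation*}
\int_\Om\big(H_n(\rho(t+h))-H_n(\rho(t))\big)dx\ge-\int_\Om\nabla H_n'(\rho(t))\cdot\Big(\int_t^{t+h}\rho R^{-1}\nabla p\,dt'\Big)dx.
\end{equation*}
We divide by $h$, integrate over $t\in(0,\tau)$ and let $h\to+0$. At $t=0$ we use the weak lower semicontinuity of $\int_\Om H_n(\rho)\,dx$. Letting then $n\to\infty$, we find for almost all $\tau$
\begin{equation*}
\int_\Om\frac{p(\tau)}{\gamma-1}\,dx+\int_{\Om_\tau}R^{-1}\nabla p\cdot\nabla p\ge E_0.
\end{equation*}

If $\rho$ is also a limit point of $\rho_\e$, comparison with (\ref{2.8}) shows that $|\nabla p|\le C_0p/\kappa_0$ a.e.\ in $\Om_T$. Hence $|\nabla\ln(p+\lambda)|\le C_0/\kappa_0$ for each $\lambda>0$. Any two points of $\Om$ can be joined in $\Om$ by a path of uniformly bounded length. Letting $\lambda\to0$, we get for almost all $t$
\begin{equation*}
\esssup_\Om\rho(t)\le e^{C_1/\kappa_0}\essinf_\Om\rho(t).
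\end{equation*}
Under weak convergence the essential supremum is lower semicontinuous and the essential infimum is upper semicontinuous. Letting $t\to+0$, we arrive at (\ref{2.9}). Theorem~\ref{th2} is proved.

\end{document}
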